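# Canonical Form of Spinor-Helicity Amplitudes in AdS₄: Contact Interactions, Poles and Exchanges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every contact spinor-helicity amplitude in AdS₄ has a unique canonical form, for any number $n\ge4$ of massless particles of any helicities. We then allow poles and find a necessary and sufficient condition for a flat amplitude to have a canonical AdS completion. At four points the condition holds whenever the total helicity does not exceed the mass dimension in absolute value, and we give the completion in closed form. Finally, we compute the scalar exchange to all orders in the curvature.

## 1 Introduction

The spinor-helicity formalism for AdS₄ introduced by Nagaraj and Ponomarev [1,2] keeps Lorentz symmetry manifest. Its amplitudes contain derivatives of the momentum-conserving delta function, so one amplitude can be written in many ways. In [3] the same authors found that contact amplitudes of four scalars with up to six derivatives can be written as

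$$A=\sum_N f_N\,\tilde G^{2N}\delta^{(4)}(p),\qquad \tilde G=1+\frac{\Box_p}{4R^2},\tag{1.1}$$

with $f_N$ of degree $N$ in the six Mandelstam variables. They called this form canonical and assumed that it always exists and is unique. They also proposed a solution of the Ward identities for $f_N$, which relied on an observed permutation symmetry and was checked in examples. Spin and exchanges were left open.

Later work includes a dual-pair description of the invariants [4] and a treatment of spinning contact vertices [5]. There has also been much progress on boundary correlators, see e.g. [6], which are different observables. To our knowledge, the questions left in [3] have remained open.

We settle the assumptions of [3] for all multiplicities and helicities, and then go beyond contact interactions. For amplitudes with poles the canonical form can fail, and we determine exactly when a canonical completion exists. In particular, every four-point amplitude with total helicity $0$ or $\pm1$ has a canonical form. Amplitudes with poles are treated as formal expansions about flat space, at generic kinematics.

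Several ingredients are known. Harmonic polynomials in spinors are the primaries of free fields [7,8], and their relevance to (1.1) was suggested in [3]. The series (4.2) is the Bessel series used for bulk local states in [9,10], applied here to an amplitude. The extension off a null cone in section 5 is that of [11]. Graviton amplitudes polynomial in the cosmological constant appear in twistor theory [12], and a different conformal property of graviton amplitudes was studied in [13].

Section 2 sets up the problem. Section 3 treats contact amplitudes and section 4 treats amplitudes with poles. In section 5 we solve the four-point case, and in section 6 we compute the exchange. An appendix contains a recurrence relation.

## 2 Preliminaries

We use the conventions of [3] and write $\kappa=1/(4R^2)$, $G=1-\kappa x^2$ and $\delta=\delta^{(4)}(p)$, where $p$ is the total momentum of $n\geq4$ particles. Invariance under the deformed translations reads

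$$(p_a+\kappa K_a)A=0,\qquad K_a=2(\sigma_a)^{\dot\alpha\alpha}K_{\alpha\dot\alpha},\qquad K_{\alpha\dot\alpha}=\sum_{i=1}^n\frac{\partial^2}{\partial\lambda_i^\alpha\,\partial\bar\lambda_i^{\dot\alpha}}.\tag{2.1}$$

We call $f$ *harmonic* if $K_af=0$. Together with the Lorentz generators and the dilatation $n+\frac12\sum_i(\lambda_i\partial_i+\bar\lambda_i\bar\partial_i)$, the operators $p_a$ and $K_a$ form the conformal algebra. The *weight* is the eigenvalue of the dilatation. Thus $f\delta$ has weight $D=n-4+\dim f$, where $\dim f$ is the mass dimension, and we also call $D$ the weight of $f$.

Where $\langle12\rangle\ne0$, we may trade $\bar\lambda_1,\bar\lambda_2$ for $p$. Let $\mathbb F$ be the field of rational functions of $\lambda_1,\dots,\lambda_n,\bar\lambda_3,\dots,\bar\lambda_n$. A rational function that is regular at generic points of $p=0$ expands to an element of $\mathbb F[[p]]$. For $f\in\mathbb F[[p]]$ and a polynomial $w(x)$, put

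$$[f,w]=f\int\frac{d^4x}{(2\pi)^4}\,w(x)\,e^{ipx},\qquad\text{so that}\qquad p_a[f,w]=[f,i\partial_aw].\tag{2.2}$$

These distributions span a space $\mathcal V\cong\mathbb F\otimes\mathbb C[x]$, in which $[f,w]$ corresponds to $f(i\partial_x)w$. The identification respects Lorentz transformations, scalings and helicities. With at least two incoming and two outgoing particles, real kinematics is Zariski dense in $p=0$. Equality in $\mathcal V$ is then equality of distributions at generic momenta.

An *amplitude* is a Lorentz-invariant formal solution of (2.1) with fixed helicities,

$$A=\sum_{D\le D_0}A_D,\qquad A_D\in\mathcal V\ \text{ of weight } D .\tag{2.3}$$

Since $p_a$ raises the weight and $K_a$ lowers it, $p_aA_{D_0}=0$. Hence **the top component is a flat amplitude**: $A_{D_0}=M\delta$, with $M\in\mathbb F$ Lorentz invariant. Lorentz invariance makes the degrees of $M$ in $\lambda$ and in $\bar\lambda$ even, so its weight is an integer.

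Let $f$ be Lorentz invariant of weight $D$. Then $\sum_i\lambda_i^\beta\,\partial f/\partial\lambda_i^\alpha$ is proportional to $\delta^\beta_\alpha f$, and similarly for $\bar\lambda$. The chain rule therefore gives, as in [14,3],

$$K_a\big(f\,g(p)\big)=(K_af)\,g+f\,\big(2(D+4)\partial_a+2p^b\partial_b\partial_a-p_a\Box_p\big)g .\tag{2.4}$$

After a Fourier transform this becomes

$$K_a[f,w]=[K_af,w]+[f,ik_aw],\qquad k_a=x^2\partial_a-2x_a\,x\!\cdot\!\partial+2Dx_a .\tag{2.5}$$

Since $(\partial_a+\kappa k_a)G^D=0$, we obtain

$$(p_a+\kappa K_a)\,f\tilde G^D\delta=\kappa\,(K_af)\,\tilde G^D\delta .\tag{2.6}$$

For negative $D$, the operator $\tilde G^D$ is understood as a binomial series.

A *canonical completion* of a flat amplitude $M\delta$ of weight $D$ is a solution of (2.1) of the form $f\tilde G^D\delta$. Here $f\in\mathbb F[[p]]$ is Lorentz invariant, has the weight and helicities of $M$, and satisfies $f|_{p=0}=M$. By (2.6), any harmonic $f$ of this kind gives a completion.

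Finally, polynomials in $x$ are spanned by $(\xi\cdot x)^l(x^2)^j$ with null $\xi$. The $k_a$ commute, and

$$\begin{aligned}(\xi\cdot k)\,(\xi\cdot x)^l(x^2)^j&=2(D-l-j)\,(\xi\cdot x)^{l+1}(x^2)^j,\\ k^2\,(x^2)^j&=4(D-j)(D+1-j)\,(x^2)^{j+1}.\end{aligned}\tag{2.7}$$

Iterating these, and using $\Box(x^2)^j=4j(j+1)(x^2)^{j-1}$ for the second line, we find

$$\begin{aligned}(\xi\cdot k)^l(k^2)^j\,1&=c_{lj}\,(\xi\cdot x)^l(x^2)^j,\\ (\xi\cdot\partial)^l\,\Box^j\,(x^2)^D&=c_{lj}\,(\xi\cdot x)^l(x^2)^{D-l-j},\end{aligned}\qquad c_{lj}=(-2)^l4^j(-D)_{l+j}(-D-1)_j ,\tag{2.8}$$

where $(z)_j$ is the rising factorial.

## 3 Contact Amplitudes from Symmetries

We call an amplitude *contact* if it is a finite sum of terms $[f,w]$ with $f$ polynomial in the spinors. This covers every vertex built from scalars, spinors, field strengths and their covariant derivatives. Indeed, the plane waves of [1] are $G^{1+|h_i|}e^{ip_ix}$ times spinors, and derivatives in the local frame only produce polynomial factors. The integrand is thus $G^{\,n-4+\sum|h_i|}e^{ipx}$ times a polynomial, and the exponent is a non-negative integer.

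We will prove the following.

**Result 1.** *Every contact amplitude can be written in exactly one way as*

$$A=\sum_{D}f_D\,\tilde G^D\delta,\tag{3.1}$$

*with finitely many Lorentz-invariant polynomials $f_D$ of weight $D$. The $f_D$ are harmonic, so each term is an amplitude by itself. Their restrictions to $p=0$ are arbitrary polynomial flat amplitudes, and they determine the $f_D$.*

Let $I$ be the ideal generated by the $p_a$, and let $\mathcal H$ be the space of harmonic polynomials. In the Fock inner product, $K_{\alpha\dot\alpha}$ is adjoint to multiplication by $p^{\alpha\dot\alpha}$. Hence [7,8]

$$\mathbb C[\lambda,\bar\lambda]=\mathcal H\oplus I .\tag{3.2}$$

The ideal $I$ is prime. To see this, stratify $p=0$ by the rank of the $2\times n$ matrix $\lambda$. The rank-two stratum is a vector bundle of dimension $4n-4$, on which the four equations have independent differentials. The other strata have dimensions $3n-1$ and $2n$, both smaller than $4n-4$. So $p=0$ is an irreducible, generically reduced complete intersection, and is therefore reduced. It follows that restriction to $p=0$ embeds $\mathcal H$ in $\mathbb F$.

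Choose a homogeneous basis $\theta_\mu$ of $\mathcal H$. By iterating (3.2), any polynomial can be written as $\sum_\mu\theta_\mu\pi_\mu(p)$. So any distribution with polynomial coefficients takes the form

$$\sum_\mu[\theta_\mu,w_\mu].\tag{3.3}$$

The $w_\mu$ are unique. If (3.3) vanishes, its part of highest degree in $x$ is a linear relation among the $\theta_\mu|_{p=0}$, and these are independent.

**Existence.** The top component of $A$ is annihilated by $p_a$, so its $w_\mu$ are constant. It therefore equals $f\delta$ for a unique $f\in\mathcal H$. By uniqueness, $f$ is Lorentz invariant and has the required weight $D$ and helicities. In particular, $D\ge n-4\ge0$. By (2.6), $A-f\tilde G^D\delta$ is a contact amplitude with lower top weight. The top weight of a nonzero contact amplitude is non-negative, so repeating this step terminates and gives (3.1).

**Uniqueness.** Suppose that $\sum_Df_D\tilde G^D\delta=0$, without assuming that the $f_D$ are harmonic. Take the largest $D$ with $f_D\neq0$. Only this term contributes at weight $-D$, so $[f_D,(x^2)^D]=0$. Write $f_D=\sum_\mu\theta_\mu\pi_\mu(p)$, where $\deg\pi_\mu\le\dim f_D\le D$. The uniqueness of (3.3) gives

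$$\pi_\mu(i\partial)(x^2)^D=0 .$$

But $c_{lj}\ne0$ for $l+j\le D$. By (2.8), no nonzero polynomial in $\partial$ of degree at most $D$ annihilates $(x^2)^D$, a classical fact [15]. So $f_D=0$, a contradiction.

The last sentence of Result 1 follows from (3.2) and (2.6). Every such amplitude also comes from a vertex: covariantize the flat vertex of the top component, subtract its amplitude, and repeat.

## 4 Amplitudes with Poles

For rational amplitudes the decomposition (3.2) is not available, and obstructions appear.

**Result 2.** *A flat amplitude $M\delta$ of weight $D$ has a canonical completion if and only if*

$$\begin{array}{ll}D\le-2:&\text{no condition},\\ D=-1:&K^2(M\delta)=0,\\ D\ge0:&(\xi\cdot K)^{D+1}(M\delta)=0\quad\text{for all null }\xi .\end{array}\tag{4.1}$$

*For $D\ne-1$ the completion is unique as a distribution and equals*

$$f\tilde G^D\delta=\sum_{j\geq0}\frac{(-\kappa K^2/4)^j}{j!\,(-D-1)_j}\,M\delta ,\tag{4.2}$$

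*where the sum stops at $j=D$ if $D\ge0$.*

Consider the space $W=\mathbb C[k]\cdot1$ and the ideal $J$ of polynomials $\pi$ with $\pi(k)1=0$. From (2.8) we read off three cases.

- For $D\le-2$, $W=\mathbb C[x]$ and $J=0$.
- For $D=-1$, $W$ is spanned by the $(\xi\cdot x)^l$, and $J$ is generated by $k^2$.
- For $D\ge0$, $W$ is spanned by the $(\xi\cdot x)^l(x^2)^j$ with $l+j\le D$. The ideal $J$ is spanned by the $(\xi\cdot k)^l(k^2)^j$ with $l+j>D$.

In the last case $J$ is generated by the $(\xi\cdot k)^{D+1}$. Indeed, if $y(k)$ is traceless of degree $l$, then

$$y_a=k_ay-\frac{k^2}{2l+2}\frac{\partial y}{\partial k^a}$$

is traceless of degree $l+1$, and $k^ay_a=\frac{l+2}{2l+2}\,k^2y$. So one unit of $l$ can always be traded for one unit of $j$.

In all cases $W$ is stable under $\partial_a$ and $k_a$. Condition (4.1) says precisely that $\pi(K)M\delta=0$ for every $\pi\in J$.

**Necessity.** Let $f\tilde G^D\delta$ be a completion. By (2.6) and homogeneity, $[K_af,(x^2)^j]=0$ for each power of $x^2$ occurring in $G^D$. Multiplying by powers of $p$ extends this to all derivatives of those powers. By the second line of (2.8), with the exponent $D$ replaced by $j$, these derivatives span a space containing $W$. Then (2.5) gives

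$$\pi(K)\,M\delta=[f,\pi(ik)1]\tag{4.3}$$

for every polynomial $\pi$, which implies (4.1). Taking $\pi=(k^2)^j$ and using $G^D=\sum_j(-D)_j(\kappa x^2)^j/j!$ gives (4.2).

**Sufficiency.** Assume (4.1). Then

$$\Phi\big(\pi(ik)1\big)=\pi(K)\,M\delta$$

defines a linear map $\Phi:W\to\mathcal V$. The operators $i\partial_a$, $ik_a$, $D-x\cdot\partial$ and the Lorentz generators form the standard representation of the conformal algebra on $\mathbb C[x]$. Both $1$ and $M\delta$ are Lorentz invariant, have weight $D$, and are annihilated by translations. Commuting generators through $\pi$ shows that $\Phi$ intertwines the whole algebra.

Let $\varphi(w)\in\mathbb F$ be the value at $x=0$ of $\Phi(w)\in\mathbb F\otimes\mathbb C[x]$. Extend $\varphi$ by zero on the $(\xi\cdot x)^l(x^2)^j$ outside $W$. There is a unique $f\in\mathbb F[[p]]$ with

$$f(i\partial)w\big|_{x=0}=\varphi(w)\qquad\text{for all }w\in\mathbb C[x].$$

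Since $\varphi$ is covariant, $f$ is Lorentz invariant and has the weight and helicities of $M$. Also $f|_{p=0}=M$.

Because $\Phi$ intertwines translations, $\Phi(w)$ and $[f,w]$ have the same Taylor coefficients in $x$ for $w\in W$. So they are equal, and (2.5) yields

$$[K_af,w]=K_a\Phi(w)-\Phi(ik_aw)=0,\qquad w\in W .\tag{4.4}$$

For $D\ne-1$, every term of $G^D$ lies in $W$. By (2.6), $f\tilde G^D\delta$ is then a completion.

For $D=-1$ one more step is needed. By (2.7), $\mathbb C[x]=W\oplus\mathbb C[k]x^2$, and the second summand is free over $\mathbb C[k]$. The distribution $B=[f,x^2]$ is Lorentz invariant of weight $-3$ and obeys $p_aB=\Phi(i\partial_ax^2)$. Hence $\Phi(\pi(ik)x^2)=\pi(K)B$ extends $\Phi$ to an intertwiner on all of $\mathbb C[x]$. Repeating the construction of $f$ with this map gives (4.4) for all $w$. This proves Result 2.

We say that an amplitude has a *canonical form* if it is a sum of completions. Subtracting the completion of the top component and iterating shows that **every amplitude with $D_0\le-2$ has a unique canonical form**.

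This applies to all scalar tree diagrams with non-derivative cubic vertices, for which $D_0=2-n$. To see that such diagrams are amplitudes in our sense, expand them in $\kappa$, keeping masses fixed in units of $1/R$. On polynomials times $e^{iqx}$ with $q^2\ne0$, the wave operator has a unique formal inverse. This inverse has rational coefficients and, being unique, commutes with the isometries.

## 5 Four-Point Amplitudes

At four points $D=\dim M$. Introduce

$$X_{ij}=\langle ij\rangle,\qquad Y_{ij}=\tfrac12\epsilon_{ijkl}[kl],\qquad\rho=\frac{[34]}{\langle12\rangle}.$$

Momentum conservation implies $Y=\rho X$. A Lorentz-invariant element of $\mathbb F$ depends on $\bar\lambda_3,\bar\lambda_4$ only through $[34]$. Therefore

$$M=\rho^{\,m}\hat M(X),\qquad m=\tfrac12(D+H),\qquad H=\sum_ih_i ,\tag{5.1}$$

where $\hat M$ is rational of degree $D$ in the angle brackets. In particular, $D$ and $H$ have the same parity.

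**Result 3.** *For $D\geq0$, a completion exists if and only if $|H|\le D$ or $\hat M$ is a polynomial. For $|H|\le D$ it is given by (5.6) below. Every four-point amplitude with $|H|\le1$ has a canonical form.*

### 5.1 The obstruction

The function $\rho^m$ is harmonic, because its two brackets involve different particles. It has weight zero, so (2.5) shows that $E=\rho^m\delta$ obeys $K_aE=0$. By Lorentz invariance it suffices to test (4.1) with $K_{1\dot1}$. Since $\hat M$ is independent of $\bar\lambda$,

$$K_{1\dot1}^{D+1}(\hat ME)=\sum_{i_0,\dots,i_D}\frac{\partial^{D+1}\hat M}{\partial\lambda^1_{i_0}\cdots\partial\lambda^1_{i_D}}\;\frac{\partial^{D+1}E}{\partial\bar\lambda^{\dot1}_{i_0}\cdots\partial\bar\lambda^{\dot1}_{i_D}} .$$

A derivative that acts on $\delta$ produces $\sum_i\lambda_i^\beta\,\partial/\partial\lambda_i^1$ acting on a $D$-th derivative of $\hat M$. For $\beta=2$ this vanishes by Lorentz invariance. For $\beta=1$ it vanishes because $\hat M$ has degree $D$ in the $\lambda_i^1$. So all derivatives act on $[34]^m$, and up to a sign

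$$K_{1\dot1}^{D+1}(M\delta)=m(m-1)\cdots(m-D)\,\frac{\rho^m}{[34]^{D+1}}\left[\Big(\bar\lambda_4^{\dot2}\frac{\partial}{\partial\lambda_3^1}-\bar\lambda_3^{\dot2}\frac{\partial}{\partial\lambda_4^1}\Big)^{D+1}\hat M\right]\delta .\tag{5.2}$$

The prefactor vanishes exactly when $0\le m\le D$, that is, when $|H|\le D$.

Otherwise, recall that $\bar\lambda_3$ and $\bar\lambda_4$ are independent variables in $\mathbb F$. The vanishing of (5.2) then makes $\hat M$ polynomial in $\lambda_3^1$ and $\lambda_4^1$. By Lorentz invariance and relabelling, it is polynomial in every spinor component. Conversely, a polynomial $\hat M$ has degree $D$ in the $\lambda_i^1$, so (5.2) vanishes. This proves the criterion. For example, $\rho\,t/s$ has no canonical completion.

Now let $|H|\le1$. Every allowed weight $D\ge0$ satisfies $|H|\le D$, and weights $D\le-2$ are unobstructed. If $D=-1$, then $m=0$ or $m=D$. So $M$ can be written with only angle or only square brackets, and this expression is harmonic. Thus every flat amplitude has a completion, and successive subtraction gives the canonical form.

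In particular, this covers all tree diagrams with four external scalars that obey (2.1), whatever the spin of the exchanged field and the number of derivatives.

### 5.2 Closed form

For six independent variables $Z_{ij}=-Z_{ji}$, define

$$z_s=Z_{12}Z_{34},\qquad z_t=Z_{14}Z_{23},\qquad z_u=-Z_{13}Z_{24},\qquad Q=z_s+z_t+z_u ,$$

and let $L=Q(\partial/\partial Z)$. For any function $h(Z)$,

$$Q(X+\tau Y)=-\tau p^2,\qquad K_{\alpha\dot\alpha}\,h(X+\tau Y)=\tau\,p_{\alpha\dot\alpha}\,(Lh)(X+\tau Y).\tag{5.3}$$

The first identity follows from $Q(X)=Q(Y)=0$ and $\sum_{i<j}\langle ij\rangle[ij]=-p^2$. For the second, write $\partial^{ij}=\partial/\partial Z_{ij}$ and $\tilde\partial_{ij}=\frac12\epsilon_{ijkl}\partial^{kl}$. The chain rule gives $\tau\sum_{i,j,k}\lambda_{j\alpha}\bar\lambda_{k\dot\alpha}\,\partial^{ij}\tilde\partial_{ik}h$, and $\sum_i\partial^{ij}\tilde\partial_{ik}=\delta^j_kL$.

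Extend $\hat M$ off the cone $Q=0$ as a rational function with the same degree and little-group scalings. For homogeneous $g$,

$$L(Q^rg)=r(\deg g+r+2)\,Q^{r-1}g+Q^rLg .\tag{5.4}$$

Following [11], set

$$h=\sum_{r=0}^{D+1}\frac{Q^rL^r\hat M}{r!\,(-D-1)_r}.\tag{5.5}$$

By (5.4) the sum for $Lh$ telescopes, leaving a multiple of $Q^{D+1}$. So by (5.3), $K_a\,h(X+\tau Y)=O(\tau^{D+2})$, and the coefficient of $\tau^m$ in $h(X+\tau Y)$ is harmonic for $0\le m\le D$.

At $p=0$ we have $h(X+\tau Y)=(1+\tau\rho)^D\hat M$, so this coefficient equals $\binom DmM$. Dividing by the binomial coefficient gives

$$f=\frac{m!\,(D-m)!}{D!\,(D+1)!}\sum_{r=0}^{m}\frac{(D+1-r)!}{r!\,(m-r)!}\,(p^2)^r\,(Y\!\cdot\!\partial_Z)^{m-r}L^r\hat M\,\Big|_{Z=X},\tag{5.6}$$

where $Y\cdot\partial_Z=\sum_{i<j}Y_{ij}\partial^{ij}$. This completes the proof of Result 3. For contact amplitudes $\hat M$ can be extended as a polynomial, and (5.6) is then the harmonic polynomial of Result 1.

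To give an example, let $x_s,x_t,x_u$ be the values of $z_s,z_t,z_u$ at $Z=X$. As in [3], let

$$s_1=2p_1p_2,\quad s_2=2p_3p_4,\quad t_1=2p_1p_4,\quad t_2=2p_2p_3,\quad u_1=2p_1p_3,\quad u_2=2p_2p_4 .$$

The four-graviton amplitude $\langle12\rangle^4[34]^4/(stu)$ has $D=2$, $m=1$ and $\hat M=-Z_{12}^8/(z_sz_tz_u)$. Its completion is the exact solution $f\tilde G^2\delta$ of (2.1), with

$$f=-\frac{\langle12\rangle^8}{6\,x_sx_tx_u}\left[\frac{3s_1-21s_2-7p^2}{x_s}+\frac{3(t_1+t_2)+p^2}{x_t}+\frac{3(u_1+u_2)+p^2}{x_u}\right].\tag{5.7}$$

Any amplitude with this top component differs from $f\tilde G^2\delta$ by completions of lower weight.

### 5.3 Scalar contact amplitudes

Here $D=2N$ and $m=N$. Vanishing helicities make $h$ a polynomial in $z_s,z_t,z_u$. It satisfies $Lh=0$ exactly, since $L^{D+2}\hat M=0$. Put $S=-z_s(X+\tau Y)/\tau$, and define $T$ and $U$ similarly. Explicitly,

$$S=s_1+s_2-\frac{x_s}{\tau}-\tau y_s ,\tag{5.8}$$

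where $y_s,y_t,y_u$ are the square-bracket versions of $x_s,x_t,x_u$.

Thus the $f_N$ in (1.1) are exactly the $\tau$-independent terms of $g(S,T,U)$, where $g$ is a homogeneous polynomial of degree $N$ with

$$(\partial_SS\partial_S+\partial_TT\partial_T+\partial_UU\partial_U)\,g=0 .\tag{5.9}$$

To extract this term, Taylor expand in the $x$'s and $y$'s. They enter only through

$$\Omega=(x_s\partial_S+x_t\partial_T+x_u\partial_U)(y_s\partial_S+y_t\partial_T+y_u\partial_U).$$

The $x$'s sum to zero, as do the $y$'s, and $x_sy_s=s_1s_2$, $x_ty_t=t_1t_2$, $x_uy_u=u_1u_2$. Hence

$$\begin{aligned}f_N&=\sum_{j\geq0}\frac{\Omega^j}{(j!)^2}\,g(S,T,U)\Big|_{S=s_1+s_2,\;T=t_1+t_2,\;U=u_1+u_2},\\ \Omega&=s_1s_2(\partial_S-\partial_T)(\partial_S-\partial_U)+t_1t_2(\partial_T-\partial_S)(\partial_T-\partial_U)+u_1u_2(\partial_U-\partial_S)(\partial_U-\partial_T).\end{aligned}\tag{5.10}$$

This formula is manifestly symmetric under each of $s_1\leftrightarrow s_2$, $t_1\leftrightarrow t_2$ and $u_1\leftrightarrow u_2$, which is the symmetry assumed in [3]. It also gives $f_N(s_1,0,t_1,0,u_1,0)=g(s_1,t_1,u_1)$. Equation (5.9) determines $g$ recursively from an arbitrary $g(S,T,0)$. So there are exactly $N+1$ solutions, labelled by the boundary data of [3].

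As a check, $g=T^2-4TU+U^2$ reproduces the spin-two current example in section 5 of [3].

## 6 Exchange Amplitudes

Let a scalar $\Psi$ of mass squared $\Delta(\Delta-3)/R^2$ be sourced by $\phi_1\phi_2$, and put $\mu^2=(\Delta-1)(\Delta-2)$. The $s$-channel exchange is $A=(2\pi)^{-4}\int\sqrt{-g}\,\Psi\phi_3\phi_4$, normalized so that its flat limit is $\delta/s$.

**Result 4.** *To all orders in $1/R$,*

$$A=\sum_{j\ge0}\frac{\gamma_j}{R^{2j}}\,f_j\,\tilde G^{-2-2j}\delta ,\tag{6.1}$$

*where*

$$f_j=\frac{(2j+1)!}{(j!)^2}\int_0^1\frac{dv}{v(1-v)}\,\frac{1}{S^{j+1}}\;{}_2F_1\Big(j+1,j+1;2j+1;\frac{p^2}{S}\Big),\qquad S=\frac{s_1}{1-v}+\frac{s_2}{v}.\tag{6.2}$$

*The coefficients are $\gamma_0=1$ and, for $j\geq 1$,*

$$\gamma_j=(-1)^j\mu^2\,\frac{[j!\,(j-1)!]^2}{(2j-1)!}\;{}_4F_3\!\left(\begin{matrix}1-j,\ j+1,\ \Delta-1,\ 2-\Delta\\ 1,\ 1,\ 2\end{matrix};1\right).\tag{6.3}$$

**The functions $f_j$.** We first show that $B_j=f_j\tilde G^{-2-2j}\delta$ is the completion of $s^{-1-j}\delta$. Put $N=-1-j$ and $\hat M=(-z_s)^N$. For $D=2N\le-2$, the series (5.5) can be continued to all $r$. Using $Lz_s^N=N^2z_s^{N-1}$, it sums to

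$$h=(-z_s)^N\,{}_2F_1(-N,-N;-2N-1;Q/z_s),\qquad Lh=0 .$$

By (5.3), $h(X+\tau Y)$ is harmonic. Integrate it against $\tau^{-N-1}d\tau$ along the ray $\rho\tau=v/(1-v)$, on which (5.8) becomes the $S$ of (6.2).

Near a generic point of $p=0$, the ratio $p^2/S$ is uniformly small. The integrand is holomorphic in a sector about the ray, and the integral converges at both ends. The ray can therefore be held fixed while differentiating, and the integral is harmonic. At $p=0$ it equals $s^N(j!)^2/(2j+1)!$, which fixes the normalization in (6.2). The Taylor expansion of $f_j$ in $s_2-s_1$ and $p^2$ lies in $\mathbb F[[p]]$, as required.

**The coefficients.** Set $R=1$, $q=p_1+p_2$, $q'=p_3+p_4$ and $s=q^2$. Write $\Psi=G^2\chi$. Since $(\Box_{\rm AdS}+2)G^2\chi=G^3\partial^2(G\chi)$, the field equation is $(-G\partial^2G+\mu^2)\chi=e^{iqx}$. Consequently,

$$(C+\mu^2)A=\delta,\qquad C=\big(1+\tfrac14\Box_q\big)\,s\,\big(1+\tfrac14\Box_q\big),\tag{6.4}$$

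with derivatives taken at fixed $q'$. As explained in section 4, $A$ obeys (2.1).

Both $A$ and, by (4.2), the $B_j$ are series in derivatives of $\delta$ with coefficients in $\mathbb C[q,1/q^2]$. For such series define

$$\sigma(A)=\int d^4q'\,A .$$

An amplitude of this type is determined by $\sigma(A)$. Indeed, its top component is $M(q)\delta$, and $M(q)$ is the top term of $\sigma(A)$.

On functions of $q$ and $q'$ we have $K_a=K_a^q+K_a^{q'}$. Formula (2.4) for two particles gives $K_a^q=4\partial_a+2q^b\partial_b\partial_a-q_a\Box_q$. Integration by parts shows that $\sigma$ annihilates the image of $K_a^{q'}$. Direct differentiation gives

$$\begin{aligned}(K^q)^2s^N&=16N^2(N+1)^2s^{N-1},\\ Cs^N&=s^{N+1}+2(N+1)^2s^N+N^2(N+1)^2s^{N-1}.\end{aligned}\tag{6.5}$$

Hence (4.2) implies

$$\sigma(B_j)=\sum_{r\geq0}\frac{(-1)^r\,[(j)_r(j+1)_r]^2}{r!\,(2j+1)_r}\,s^{-1-j-r}.\tag{6.6}$$

Equation (6.4) becomes $(C+\mu^2)\sigma(A)=1$, which has a unique solution in descending powers of $s$. The appendix shows that $\sum_j\gamma_j\sigma(B_j)$ solves it. This proves Result 4.

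For a conformally coupled exchanged field $\mu^2=0$, and only one term of (6.1) remains:

$$A=\int_0^1\frac{dv}{v s_1+(1-v)s_2-v(1-v)p^2}\;\tilde G^{-2}\delta .\tag{6.7}$$

## 7 Conclusion and Outlook

The canonical form proposed in [3] exists and is unique for all contact amplitudes of $n\geq4$ massless fields of any helicities. For amplitudes with poles, the existence of a completion is decided by the conformal condition (4.1). At four points and non-negative weight, this condition reduces to $|H|\le D$ or polynomiality of $\hat M$.

Contact and exchange diagrams can now be compared directly. The former are finite sums of non-negative powers of $\tilde G$ with polynomial coefficients. The scalar exchange involves negative powers, with coefficients singular at $s=0$.

Our treatment of exchanges is perturbative in $1/R$. It does not see boundary conditions, and (6.3) is accordingly symmetric under $\Delta\to3-\Delta$. We have not computed the analogues of (6.3) for spinning exchanges, nor the lower-weight terms that Einstein gravity may add to (5.7). It would also be interesting to know which higher-point amplitudes of non-negative weight satisfy (4.1).

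## A Recurrence for the Exchange

For $l,j\ge1$ define

$$e_l=(-1)^l\,[l!\,(l-1)!]^2\,s^{-1-l},\qquad t_{jl}=\frac1{(l-j)!\,(l+j)!},\qquad\psi_j=\sum_{l\ge j}t_{jl}\,e_l ,$$

with $t_{jl}=0$ for $l<j$. Then (6.6) reads

$$\sigma(B_0)=s^{-1},\qquad\sigma(B_j)=(-1)^j\frac{(2j)!}{[j!\,(j-1)!]^2}\,\psi_j .\tag{A.1}$$

From (6.5), $Cs^{-1}=1$, $Ce_1=-s^{-1}+2e_1-e_2$, and

$$Ce_l=-l^2(l-1)^2e_{l-1}+2l^2e_l-e_{l+1}\qquad(l\geq2).$$

We claim that

$$C\psi_j=a_j(\psi_j-\psi_{j-1})+b_j(\psi_j-\psi_{j+1})-\tfrac12\delta_{j1}s^{-1},\qquad a_j=\frac{j(j-1)^2}{2(2j-1)},\quad b_j=\frac{j(j+1)^2}{2(2j+1)}.\tag{A.2}$$

The $s^{-1}$ terms agree because $t_{11}=\frac12$. The coefficient of $e_l$ on the left is

$$-l^2(l+1)^2t_{j,l+1}+2l^2t_{jl}-t_{j,l-1}=j^2(2l+1-j^2)\,t_{j,l+1}.$$

On the right it is

$$\big[b_j(2j+1)(l+1-j)-a_j(2j-1)(l+1+j)\big]\,t_{j,l+1},$$

which is the same.

Now substitute $\sigma(A)=s^{-1}+2\mu^2\sum_{j\ge1}j\,\omega_j\psi_j$ into $(C+\mu^2)\sigma(A)=1$. Using (A.2) and $(j+1)a_{j+1}=jb_j$, we see that the equation holds if

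$$\omega_1=1,\qquad b_j(\omega_{j+1}-\omega_j)+a_j(\omega_{j-1}-\omega_j)=\mu^2\omega_j .\tag{A.3}$$

This is the recurrence of the normalized Wilson polynomials of degree $j-1$ with parameters $(\frac12,\frac12,\frac12,\frac32)$ and argument $ix=\Delta-\frac32$; see section 9.1 of [16]. Its solution is the ${}_4F_3$ in (6.3). Converting $\psi_j$ to $\sigma(B_j)$ with (A.1) gives $\gamma_j$.
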